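\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{setup}[equation]{Setup}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\GL}{GL}

\title{Finiteness theorems for wild covers of rigid spaces}
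\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a connected $p$-adic rigid space with projective reduction, not
necessarily algebraic. We prove that its \'etale fundamental group becomes
finitely generated once the length of the Frattini series of its Sylow
$p$-subgroups is bounded. This partially answers a question of Zavyalov, and
gives an explicit bound for the number of \'etale covers of each degree.
\end{abstract}
\maketitle

\section{Introduction}
Let $C$ be a complete algebraically closed extension of $\Q_p$, with ring of
integers $\Orb_C$ and residue field $k$. Let $X$ be a connected proper rigid
space over $C$. Its finite \'etale covers are classified by a profinite group
$\pi_1(X)$. At least for smooth $X$, this group is expected to be
topologically finitely generated. The question is recorded in
\cite[\S1]{AHLS}, where it is credited to Zavyalov. We first go through what is
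known.

\subsection{Algebraic varieties}
If $X$ is the analytification of a proper scheme, then its covers are algebraic
by GAGA \cite{Kopf}, and $\pi_1(X)$ is finitely generated
\cite[X.2.9]{SGA1}. Grothendieck's proof cuts $X$ down to a curve. A
non-algebraic $X$ may have no curves at all.

\subsection{Covers whose group is a $p$-group}
If $X$ is smooth, then $\HH^1(X,\F_p)$ is finite by a theorem of Scholze
\cite[Thm.~1.1]{Scholze}. Hence the largest pro-$p$ quotient of $\pi_1(X)$ is
finitely generated. This gives no bound on the number of covers with a given
non-abelian simple group.

\subsection{Tame covers}
Achinger, H\"ubner, Lara and Stix \cite{AHLS} prove that the tame quotient of
$\pi_1(X)$ is finitely generated, even when $X$ is only quasi-compact and
quasi-separated. They point to wild ramification along the special fibre of a
formal model as the remaining difficulty.

\subsection{Wild covers}
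We treat covers that may be both wild and non-solvable. Following \cite{Li}, we
say that $X$ has \emph{projective reduction} if it has a formal model over
$\Orb_C$ whose special fibre is projective over $k$. Such a space is proper.
Every flat formal deformation of a projective variety over $k$ gives an example,
and these are often not algebraic.

For a finite $p$-group $P$, let $\Phi(P)=P^p[P,P]$. The \emph{Frattini length}
of $P$ is the least $e\geq 0$ such that the $e$-fold iterate $\Phi^e(P)$ is
trivial. Let $\mathcal{C}_e$ be the class of finite groups whose Sylow
$p$-subgroups have Frattini length at most $e$. This puts no bound on the order
or the rank of the Sylow subgroups, and every finite group lies in some
$\mathcal{C}_e$. The class is closed under subgroups, quotients and finite
products, so $\pi_1(X)$ has a largest pro-$\mathcal{C}_e$ quotient
$\pi_1^{(e)}(X)$, and
\[
  \pi_1(X)=\varprojlim_e \pi_1^{(e)}(X).
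\]

\begin{maintheorem}\label{MT:A}
Let $X$ be a connected rigid space over $C$ of dimension $d$ with projective
reduction. There is a constant $c$ such that, for every $e\geq 0$, the group
$\pi_1^{(e)}(X)$ is topologically generated by at most $c\,p^{2de}$ elements.
\end{maintheorem}

No smoothness is required of $X$ or of its model. With the same constant we
obtain the following count.

\begin{maintheorem}\label{MT:B}
Let $X$ be as in Theorem \ref{MT:A}. For every $n\geq 1$, there are at most
$(n!)^{c\,n^{2d}}$ isomorphism classes of finite \'etale covers of $X$ of degree
$n$.
\end{maintheorem}

These results fall short of a full answer to Zavyalov's question in two ways: we
assume projective reduction, and the bound in Theorem \ref{MT:A} grows with $e$.

Both theorems come from a Lefschetz theorem (Theorem \ref{T:lefschetz}) in which
the curve does not map to $X$. Modulo $p^N$, the model of $X$ is a projective
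scheme, so it contains complete intersection curves. We cover such a curve by two
affine pieces, lift each piece inside the model, and glue the lifts to each other
abstractly. The result is an algebraic curve in characteristic zero. Its two
charts map to $X$, and the maps agree modulo $p^N$ on the overlap. For $N=2e+2$
this is enough to pull back every cover with group in $\mathcal{C}_e$
(\S\ref{S:rigidity}).

That covers of bounded degree of a $p$-adic disc split on a smaller disc of fixed
radius goes back to Dwork and Robba \cite{DR} and L\"utkebohmert \cite{Lut}. In
\S\ref{S:rigidity} we prove a variant that depends only on the inertia groups,
using Dwork's method of estimating on a generic disc. The lifting of $p$-th powers
of line bundles in \S\ref{S:sections} is classical. For varieties in
characteristic $p$, a Lefschetz theorem for abelian covers with bounded
ramification is due to Kerz and Saito \cite{KS}. The facts on formal models that
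we use are collected in Appendix \ref{A:models}.

\section{Proof of Theorems \ref{MT:A} and \ref{MT:B}}\label{S:direct}
Theorem \ref{T:lefschetz} below gives Theorem \ref{MT:A} for normal $X$. Here we
deduce the general statements from it.

\begin{proof}[Proof of Theorem \ref{MT:A}]
A profinite group is topologically generated by $r$ elements if all of its finite
quotients are. So let $X'\to X$ be a connected $G$-torsor with
$G\in\mathcal{C}_e$. We must bound the number of generators of $G$, and we may
assume that $X$ is reduced.

Let $X_1,\dots,X_r$ be the connected components of the normalization of $X$.
They are finite over $X$, so they have projective reduction (Appendix
\ref{A:models}). Choose a connected component $X_i'$ of $X'\times_X X_i$, and let
$G_i\subseteq G$ be its stabilizer. Then $X_i'\to X_i$ is a connected
$G_i$-torsor and $G_i\in\mathcal{C}_e$. By Theorem \ref{T:lefschetz}, $G_i$ is
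generated by at most $c_i\,p^{2de}$ elements, where $c_i$ depends only on $X_i$.

Let $Z$ run over the connected components of the spaces $X_i\times_X X_j$, and
let $t$ be their total number. For each $Z$, choose $g_Z\in G$ such that the
pullbacks of $X_i'g_Z$ and $X_j'$ meet inside $X'\times_X Z$. Let $H$ be the
subgroup generated by the $G_i$ and the $g_Z$. Each $X_i'H$ is an $H$-torsor over
$X_i$. Over $Z$, the pullbacks of $X_i'H$ and $X_j'H$ meet, so they are equal
because $Z$ is connected. Hence the union of the images of the $X_i'H$ is a closed
analytic subset of $X'$ that meets every fibre of $X'\to X$ in a single
$H$-orbit. Its translates partition $X'$ into $[G:H]$ closed analytic subsets.
Since $X'$ is connected, $H=G$. We may take $c=t+\sum_i c_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:B}]
Let $e=\lfloor\log_p n\rfloor$. A Sylow $p$-subgroup of $S_n$ is a product of
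iterated wreath products of $\Z/p$, each with at most $e$ layers. Thus
$S_n\in\mathcal{C}_e$. A cover of degree $n$ is therefore determined by a
continuous homomorphism $\pi_1^{(e)}(X)\to S_n$. By Theorem \ref{MT:A}, the source
is generated by at most $c\,p^{2de}\leq c\,n^{2d}$ elements.
\end{proof}

\section{A rigidity result}\label{S:rigidity}
Let $\fX$ be an admissible formal $\Orb_C$-scheme with generic fibre $X$ and
reduced special fibre $X_0$. Each generic point of $X_0$ is the reduction of a
unique Berkovich point $\eta$ of $X$. Its completed residue field $F_\eta$ has
value group $|C^\times|$. This group is divisible, so the inertia subgroup of the
absolute Galois group of $F_\eta$ is a pro-$p$ group. If $G$ is finite and
$X'\to X$ is a $G$-torsor, then the image of inertia is a $p$-subgroup
$I_\eta\subseteq G$, well defined up to conjugacy.

\begin{definition}
The torsor $X'\to X$ has \emph{depth at most $e$} along $\fX$ if every $I_\eta$
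has Frattini length at most $e$.
\end{definition}

This holds automatically if $G\in\mathcal{C}_e$.

\begin{lemma}\label{L:disc}
Let $\Omega$ be a complete algebraically closed extension of $C$. Let $D(r)$ be
the closed polydisc over $\Omega$ with centre $0$ and radius
$r\in|\Omega^\times|$. Let $P$ be a finite $p$-group of Frattini length at most
$e$. Then every $P$-torsor on $D(r)$ is trivial on $D(r|p|^{2e})$.
\end{lemma}
\begin{proof}
A Tate algebra has trivial Picard group, so a $\Z/p$-torsor on $D(r)$ is obtained
by extracting a $p$-th root of a unit. Up to a constant, the unit is $1+f$ with
$f(0)=0$ and $|f|<1$ on $D(r)$. On $D(r|p|^2)$ we have
$|f|<|p|^2\leq|p|^{p/(p-1)}$, so the binomial series for $(1+f)^{1/p}$ converges
there. Since $P/\Phi(P)$ is a product of copies of $\Z/p$, every $P$-torsor on
$D(r)$ reduces to $\Phi(P)$ on $D(r|p|^2)$. Now repeat this $e$ times.
\end{proof}

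\begin{proposition}\label{P:rigidity}
Let $\fU=\spf R$ be an affine formal scheme that is \'etale over
$\spf\Orb_C\langle T_1,\dots,T_d\rangle$. Let $U'\to U$ be a $G$-torsor on its
generic fibre, of depth at most $e$. Let $K$ be a complete extension of $C$ and
$S$ an admissible $\Orb_K$-algebra. Let $g,g'\colon R\to S$ be homomorphisms of
$\Orb_C$-algebras that agree modulo $p^{2e+2}$. Then the pullbacks of $U'$ along
$g$ and $g'$ are isomorphic $G$-torsors over $S[1/p]$.
\end{proposition}
\begin{proof}
We may assume that $\fU$ is connected. Its special fibre is then integral, so
there is a single point $\eta$. Let $A=R[1/p]$ and $B=\Orb(U')$. By \'etaleness,
$T\mapsto T+z$ extends uniquely to Taylor homomorphisms $R\to R[[z]]$ and
$B\to B[[z]]$ that reduce to the identity at $z=0$. We write them as
$b\mapsto\sum_\alpha(\partial^{[\alpha]}b)z^\alpha$. The operators
$\partial^{[\alpha]}$ commute with $G$. Put $\rho=|p|^{2e+1}$. We claim that
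\begin{equation}\label{eq:cauchy}
  |\partial^{[\alpha]}b|_{\sup}\leq\rho^{-|\alpha|}\,|b|_{\sup}
  \quad\mbox{for all $b\in B$ and all $\alpha$}.
\end{equation}

The supremum norm of $B$ is attained at the points above $\eta$. Let
$y\colon B\to\Omega$ represent such a point, with $\Omega$ complete and
algebraically closed. Taylor expansion at $y$ gives a homomorphism
$R\to\Orb_\Omega[[z]]$. It sends each $f\in R$ with $|f(\eta)|=1$ to a unit, and
every non-zero element of $A$ is a constant multiple of such an $f$. Hence it
extends to an isometry $F_\eta\to\Orb_\Omega[[z]][1/p]$ for the Gauss norm. The
ring $\Orb_\Omega[[z]]$ is strictly henselian, so this map extends further to any
finite unramified extension of $F_\eta$. Over a suitable such extension, our
torsor reduces to $I_\eta$. The same is therefore true of its pullback to
$\Orb_\Omega[[z]][1/p]$, and so of its pullback to $D(|p|)$.

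By Lemma \ref{L:disc}, the pullback to $D(\rho)$ is trivial. Thus the Taylor
expansion $A\to\Orb(D(\rho))$ extends to $B$. After composing with an element of
$G$, we may assume that the extension takes the value $y$ at $z=0$. By
\'etaleness it is then $b\mapsto\sum_\alpha y(\partial^{[\alpha]}b)z^\alpha$. If
$|b|_{\sup}\leq 1$, then $b$ is integral over $R$, so its image has norm at most
$1$ on $D(\rho)$. That is, $|y(\partial^{[\alpha]}b)|\rho^{|\alpha|}\leq 1$. This
proves \eqref{eq:cauchy}.

Now let $\delta_i=g'(T_i)-g(T_i)\in p^{2e+2}S$. The affinoid algebra $B$ is
reduced, so the supremum norm defines its topology. By \eqref{eq:cauchy}, the
series
\[
  \psi(b)=\sum_\alpha\partial^{[\alpha]}b\otimes\delta^\alpha
\]
converges in $B\otimes_{A,g}S[1/p]$, and it defines a $G$-equivariant ring
homomorphism on $B$. The restriction of $\psi$ to $R$ takes values in $S$, agrees
with $g'$ modulo $p$, and sends $T_i$ to $g'(T_i)$. By \'etaleness it equals
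$g'$. So $\psi$ induces a $G$-equivariant homomorphism of $S[1/p]$-algebras
$B\otimes_{A,g'}S[1/p]\to B\otimes_{A,g}S[1/p]$. A morphism of torsors is an
isomorphism.
\end{proof}

\section{Generic sections}\label{S:sections}
In this section we construct curves modulo $p^N$.

\begin{setup}\label{set:model}
Let $X$ be a connected normal rigid space over $C$ of dimension $d\geq 2$ with
projective reduction. Fix a normalized model $\fX$ with projective special fibre
$X_0$ (Appendix \ref{A:models}), and write $\fX_N=\fX\otimes\Orb_C/p^N$. The
scheme $X_0$ is reduced and of pure dimension $d$. Fix a smooth closed point $x_0$
of $X_0$ and a lift $x\in\fX(\Orb_C)$.
\end{setup}

\begin{lemma}\label{L:line}
Assume Setup \ref{set:model}. There is a very ample line bundle $L$ on $X_0$ with
the following property. For each $N\geq 1$, the line bundle $L^m$, where
$m=p^{N-1}$, extends to a line bundle $\mathcal{L}$ on $\fX_N$, and every section
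of $L^m$ that vanishes at $x_0$ lifts to a section of $\mathcal{L}$ that vanishes
along $x$.
\end{lemma}
\begin{proof}
If $a\equiv b$ modulo an ideal $J$, then $a^p\equiv b^p$ modulo $pJ+J^p$. Apply
this to lifts of transition functions. We find that the $p$-th power of a line
bundle on $\fX\otimes\Orb_C/J$ extends to $\fX\otimes\Orb_C/(pJ+J^p)$.

Start with an ample line bundle on $X_0$. By finite presentation, it extends
modulo some non-zero element of the maximal ideal of $\Orb_C$. So some power of it
extends to $\fX_1$. Let $L$ be a further power that is very ample and satisfies
$\HH^i(X_0,L^m)=0$ for all $i,m\geq 1$. By induction on $N$, the bundle
$L^{p^{N-1}}$ extends to some $\mathcal{L}$ on $\fX_N$.

The scheme $\fX_N$ is proper, flat and finitely presented over the local ring
$\Orb_C/p^N$. So $\mathrm{R}\Gamma(\fX_N,\mathcal{L})$ is a perfect complex whose
formation commutes with base change \cite[Tag 0B91]{stacks}. It follows that
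$\HH^0(\fX_N,\mathcal{L})$ is finite free with reduction $\HH^0(X_0,L^m)$.
Evaluation along $x$ is a split surjection from it onto a free module of rank one.
The last assertion follows by taking kernels.
\end{proof}

Fix such an $L$. Let $N\geq 2$ and $m=p^{N-1}$. Choose sections
$\sigma_0,\dots,\sigma_M$ of $\mathcal{L}$ that vanish along $x$ and reduce to a
basis of the sections of $L^m$ vanishing at $x_0$. Let $s=(s_{ji})$ be variables,
for $1\leq j\leq d-1$ and $0\leq i\leq M$. Let $K$ be the completion of $C(s)$ for
the Gauss norm. Its residue field is $\kappa=k(s)$. Put
\begin{equation}\label{eq:h}
  h_j=\sum_{i=0}^M s_{ji}\sigma_i\qquad(1\leq j\leq d-1),
\end{equation}
and let $Y_0\subseteq X_0\otimes_k\kappa$ be the common zero scheme of the $h_j$.

\begin{lemma}\label{L:generic}
Let $Z\to X_0\setminus\{x_0\}$ be a quasi-finite morphism of finite type, with $Z$
reduced. Put $Y_Z=Y_0\times_{X_0}Z$.
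\begin{enumerate}
\item\label{LI:reg} The scheme $Y_Z$ is reduced, and the $h_j$ form a regular
  sequence on $Z\otimes_k\kappa$ at each of its points.
\item\label{LI:small} If $\dim Z\leq d-2$, then $Y_Z$ is empty.
\item\label{LI:big} If $Z$ is irreducible and $\dim Z\geq d-1$, then $Y_Z$ is
  non-empty and irreducible.
\end{enumerate}
Moreover, $Y_0$ is a smooth curve over $\kappa$ above the smooth locus of $X_0$,
and the $h_j$ form a regular sequence at $x_0$.
\end{lemma}
\begin{proof}
The $\sigma_i$ have no common zero on $Z$. Where $\sigma_i$ does not vanish, the
functions $h_j/\sigma_i$ can replace the variables $s_{ji}$, $1\leq j\leq d-1$, as
coordinates of $\Orb_Z[s]$. So the $h_j$ form a regular sequence on
$Z\times\mathrm{Spec}\,k[s]$, and they cut out a vector bundle over $Z$. The scheme
$Y_Z$ is the generic fibre of this vector bundle over $\mathrm{Spec}\,k[s]$. This
proves (\ref{LI:reg}), and shows that $Y_Z$ is irreducible or empty when $Z$ is
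irreducible.

Since $L$ is very ample and $m\geq 2$, the $\sigma_i$ define an immersion
$X_0\setminus\{x_0\}\to\mathbf{P}^M_k$. The generic linear subspace of codimension
$d-1$ meets a constructible subset of $\mathbf{P}^M_k$ exactly when that subset has
dimension at least $d-1$. This gives (\ref{LI:small}) and (\ref{LI:big}).
Smoothness away from $x_0$ is Bertini's theorem \cite[Thm.~6.3]{Jou}. At $x_0$ the
$\sigma_i$ generate the maximal ideal, so the $h_j$ have independent
differentials.
\end{proof}

\begin{lemma}\label{L:connected}
Let $X'\to X$ be a connected finite \'etale cover. Let $\fX'\to\fX$ be its
normalized model, with special fibre $\nu\colon X_0'\to X_0$. Let
$V\subseteq X_0\setminus\{x_0\}$ be a dense open subset that contains the image of
every codimension one point of $X_0'$ lying on two irreducible components. Then
$Y_0\times_{X_0}\nu^{-1}(V)$ is connected.
\end{lemma}
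\begin{proof}
By Lemma \ref{L:codim-one} and the choice of $V$, any two irreducible components
of $\nu^{-1}(V)$ are joined by a chain of components in which consecutive members
meet in dimension $d-1$. Apply Lemma \ref{L:generic}(\ref{LI:big}) to these
components and to the $(d-1)$-dimensional components of their intersections.
\end{proof}

\begin{lemma}\label{L:genus}
The curve $Y_0$ is reduced and connected. There is a constant $c_0$, depending
only on $(X_0,L)$, such that $\dim_\kappa\HH^1(Y_0,\Orb)\leq c_0m^d$.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{L:generic} and from Lemma
\ref{L:connected} with $X'=X$. As $Y_0$ also has the rational point $x_0$, we get
$\HH^0(Y_0,\Orb)=\kappa$. The Koszul resolution gives
\[
  1-\dim_\kappa\HH^1(Y_0,\Orb)
  =\sum_{j=0}^{d-1}(-1)^j\binom{d-1}{j}\chi(X_0,L^{-jm}).
\]
The right side is a polynomial in $m$ of degree at most $d$.
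\end{proof}

\section{A Lefschetz theorem}\label{S:lefschetz}
The main result of the article restricts only the inertia groups of a cover, and
not its Sylow subgroups.

\begin{theorem}\label{T:lefschetz}
Let $X$ be a connected normal rigid space over $C$ of dimension $d$. Let $\fX$ be
a normalized model of $X$ with projective special fibre. There is a constant $c$
with the following property. Let $X'\to X$ be a connected $G$-torsor of depth at
most $e$ along $\fX$. Then $G$ is a quotient of the fundamental group of a
connected projective scheme $Y$ of dimension at most one over an algebraically
closed field of characteristic zero, with
\[
  2\dim\HH^1(Y,\Orb_Y)\leq c\,p^{2de}.
\]
In particular, $G$ is generated by at most $c\,p^{2de}$ elements.
\end{theorem}
\begin{proof}
We first explain the last assertion. Let $g_i$ be the genera of the components of
the normalization of $Y$, and let $b$ be the first Betti number of its dual graph.
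By Riemann's existence theorem and van Kampen's theorem, $\pi_1(Y)$ is generated
by $2\sum g_i+b$ elements. Also $\sum g_i+b$ is the arithmetic genus of the
seminormalization of $Y$, which is at most $\dim\HH^1(Y,\Orb_Y)$.

If $d\leq 1$, then $X$ is algebraic and we take $Y=X$. So assume Setup
\ref{set:model}. We use the notation of \S\ref{S:sections} with $N=2e+2$, so that
$m=p^{2e+1}$. Let $\fX'$ and $\nu$ be as in Lemma \ref{L:connected}.

\emph{Step 1: two charts.} Let $\Sigma\subseteq X_0$ be the finite set that
consists of
\begin{itemize}
\item $x_0$ and the generic points of $X_0$;
\item the singular points of $X_0$ of codimension one; and
\item the images of the codimension one points of $X_0'$ that lie on two
  components.
\end{itemize}
Choose $\tau_1\in\HH^0(X_0,L)$ that vanishes at no point of $\Sigma$. Let $H$ be
its zero locus and $U_1=X_0\setminus H$. The generic points of $H$ are smooth
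points of $X_0$. Choose $\tau_2\in\HH^0(X_0,L)$ that vanishes at none of them. Let
$U_2\subseteq\{\tau_2\neq 0\}$ be an affine open subset that contains them and
admits an \'etale map to $\A^d_k$. The complement of $U_1\cup U_2$ has dimension
at most $d-2$ and does not contain $x_0$. By Lemma
\ref{L:generic}(\ref{LI:small}), $Y_0$ lies over $U_1\cup U_2$.

Let $\fU_a=\spf R_a$ be the open formal subscheme of $\fX$ with special fibre
$U_a$, for $a=1,2$. Lifting the coordinates makes $\fU_2$ \'etale over
$\spf\Orb_C\langle T_1,\dots,T_d\rangle$.

\emph{Step 2: the curve.} The bundle $L$ is trivial on $U_a$, so $\mathcal{L}$ is
trivial on $\fU_a\otimes\Orb_C/p^N$. Choose a trivialization and lift the
$\sigma_i$ to elements of $R_a$. For $a=1$, subtract constants in $p^N\Orb_C$ so
that the lifts vanish at $x$. With these lifts, the equations \eqref{eq:h} define
closed formal subschemes
\[
  \fY_a\subseteq\fU_a\,\widehat{\otimes}_{\Orb_C}\,\Orb_K\qquad(a=1,2).
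\]
The equations form a regular sequence on the special fibre, so $\fY_a$ is flat over
$\Orb_K$ \cite[11.3.8]{EGA}. By construction, $x\in\fY_1(\Orb_K)$.

Let $\fY_{12}\subseteq\fY_1$ and $\fY_{21}\subseteq\fY_2$ be the open parts over
$U_1\cap U_2$. They are affine, and they are smooth over $\Orb_K$ by Lemma
\ref{L:generic}. Modulo $p^N$ they are the same subscheme of
$\fX\otimes\Orb_K/p^N$. By smoothness, this identification lifts to an isomorphism
$\theta\colon\fY_{12}\to\fY_{21}$. Glue $\fY_1$ and $\fY_2$ along $\theta$. We
obtain an admissible formal $\Orb_K$-scheme $\fY$ with special fibre $Y_0$.

The transition function $\tau_1/\tau_2$ lifts to a unit on $\fY_{12}$. So the ample
line bundle $L|_{Y_0}$ lifts to $\fY$. Grothendieck's algebraization theorem holds
over $\Orb_K$ \cite[\S2.13]{Abbes}, and shows that $\fY$ is the completion of a
flat projective $\Orb_K$-scheme. Let $Y$ be the generic fibre of this scheme. By
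semicontinuity and Lemma \ref{L:genus},
\begin{equation}\label{eq:genus}
  \dim_K\HH^1(Y,\Orb_Y)\leq c_0m^d=c_0\,p^d\,p^{2de}.
\end{equation}
The rigid generic fibre of $\fY$ is $Y^{\mathrm{an}}$. It is connected by Lemmas
\ref{L:genus} and \ref{L:idempotents}.

\emph{Step 3: the cover.} Pull $X'$ back to the generic fibres of $\fY_1$ and
$\fY_2$. There are two maps $\fY_{12}\to\fU_2$: the projection, and $\theta$
followed by the projection. They agree modulo $p^{2e+2}$. By Proposition
\ref{P:rigidity}, the two pullbacks of $X'$ are isomorphic on the overlap. There
are only two charts, so any such isomorphism glues them to a $G$-torsor $Y'$ on
$Y^{\mathrm{an}}$. Analytification is an equivalence on coherent sheaves for proper
$K$-schemes (\cite{Kopf}; see also \cite{Hall}). Hence $Y'$ is the analytification
of a $G$-torsor on $Y$.

\emph{Step 4: connectedness.} Let $V=U_1\setminus\{x_0\}$, and let
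$\mathfrak{V}\subseteq\fY_1$ be the open part over $V$. The formal scheme
$\mathfrak{V}'=\mathfrak{V}\times_\fX\fX'$ is cut out by the equations
\eqref{eq:h} in an open part of $\fX'\,\widehat{\otimes}\,\Orb_K$. Its special
fibre is $Y_0\times_{X_0}\nu^{-1}(V)$. By Lemma \ref{L:generic}(\ref{LI:reg}), this
fibre is reduced and is cut out by a regular sequence. In particular,
$\mathfrak{V}'$ is flat over $\Orb_K$. The fibre is connected by Lemma
\ref{L:connected}. By Lemma \ref{L:idempotents}, the generic fibre of
$\mathfrak{V}'$ is connected.

This generic fibre is the full preimage in $Y'$ of a non-empty open part of
$Y^{\mathrm{an}}$. Every connected component of $Y'$ surjects onto
$Y^{\mathrm{an}}$, and so meets it. Therefore $Y'$ is connected. Since $C$ is
algebraically closed, $x$ lifts to $X'(C)$, so $Y'$ has a $K$-point. Thus $Y'$ is
geometrically connected, and $G$ is a quotient of $\pi_1(Y_{\overline{K}})$. By
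\eqref{eq:genus}, the theorem holds with $c=2c_0p^d$.
\end{proof}

\section{Applications}\label{S:applications}
In this section, $X$ is a connected rigid space over $C$ with projective
reduction, and all representations are continuous. Theorem \ref{MT:A} controls the
mod $p$ representations of a given rank over all finite fields at once.

\begin{corollary}\label{C:mod-p}
For each $r\geq 1$ there is a finite subset $S\subseteq\pi_1(X)$ with the following
property: for every power $q$ of $p$, the image of every representation
$\pi_1(X)\to\GL_r(\F_q)$ is generated by the image of $S$, and the number of such
representations is at most $q^{r^2|S|}$.
\end{corollary}
\begin{proof}
Let $\mathfrak{n}$ be the algebra of strictly upper triangular matrices. Then
$1+\mathfrak{n}$ is a Sylow $p$-subgroup of $\GL_r(\F_q)$, and
$\Phi(1+\mathfrak{n}^j)\subseteq 1+\mathfrak{n}^{2j}$. So
$\GL_r(\F_q)\in\mathcal{C}_e$ for $e=\lceil\log_2r\rceil$. Take for $S$ a lift of a
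finite set of topological generators of $\pi_1^{(e)}(X)$.
\end{proof}

There is a similar statement for $\ell$-adic representations, uniform in $\ell$.

\begin{corollary}\label{C:l-adic}
For all $r,a\geq 1$ there is a finite subset $S\subseteq\pi_1(X)$ with the
following property. Let $\ell\neq p$ be a prime with
$v_p(\ell^{2(p-1)}-1)\leq a$. Then the image of every representation
$\pi_1(X)\to\GL_r(\Z_\ell)$ is topologically generated by the image of $S$.
\end{corollary}
\begin{proof}
We have $v_p(\ell^i-1)\leq a+v_p(i)$ for all $i\geq 1$. So the Sylow $p$-subgroups
of $\GL_r(\Z/\ell^n)$ have order at most $p^e$, where $e=ra+v_p(r!)$. All these
representations therefore factor through $\pi_1^{(e)}(X)$.
\end{proof}

Our last example shows that the depth is unbounded even on simple spaces. This is
why Theorem \ref{T:lefschetz} does not give the finite generation of $\pi_1(X)$.

\begin{example}[Abeloid varieties]
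Let $\fX$ be a formal abelian scheme over $\Orb_C$ of dimension $d\geq 1$.
Multiplication by $p^n$ on its generic fibre $X$ is a torsor under $X[p^n](C)$. Its
inertia group consists of the points that reduce to zero. This group is
$(\Z/p^n)^h$ for some $h\geq d$, and has Frattini length $n$.
\end{example}

\appendix
\section{Two lemmas on formal models}\label{A:models}
A formal scheme over the ring of integers of a non-archimedean field is
\emph{admissible} if it is flat and topologically of finite type. We call an
admissible formal $\Orb_C$-scheme $\fX$ \emph{normalized} if its generic fibre is
reduced and, for each affine open $\spf R\subseteq\fX$, the ring $R$ consists of all
power-bounded elements of $R[1/p]$. Its special fibre is then reduced.

Let $\fX$ be any admissible formal $\Orb_C$-scheme, and let $X'$ be a reduced rigid
space that is finite over its generic fibre. Since $C$ is algebraically closed, the
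finiteness theorem of Grauert and Remmert \cite[\S6.4]{BGR} shows that the
power-bounded functions on $X'$ define a normalized model $\fX'$ that is finite over
$\fX$. If the special fibre of $\fX$ is projective, then so is that of $\fX'$.

The following two lemmas are well known. The second is a form of Grothendieck's
connectedness theorem.

\begin{lemma}\label{L:idempotents}
Let $K$ be a complete extension of $C$. If an admissible formal $\Orb_K$-scheme has
reduced and connected special fibre, then its generic fibre is connected.
\end{lemma}
\begin{proof}
Let $\spf S$ be an affine open. Since its special fibre is reduced, $S$ is the ring
of power-bounded elements of $S[1/p]$ \cite[Prop.~1.1]{BLR}. So every idempotent on
the generic fibre extends to the formal scheme, which is connected.
\end{proof}

\begin{lemma}\label{L:codim-one}
Let $\fX$ be a normalized model of a connected normal rigid space of dimension $d$.
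Then its special fibre $X_0$ remains connected after the removal of any closed
subset $Z$ of dimension at most $d-2$.
\end{lemma}
\begin{proof}
The scheme $X_0$ is connected and of pure dimension $d$, so $Z$ is nowhere dense. We
may therefore assume that $\fX$ is affine, with generic fibre given by a normal
domain $A$. Choose a finite injection $T=C\langle T_1,\dots,T_d\rangle\to A$. It
induces a finite surjection $X_0\to\A^d_k$ \cite[\S6.3]{BGR}. After enlarging $Z$,
we may assume that it is the preimage of a closed subset $Z_1\subseteq\A^d_k$ of
codimension at least two.

Let $W$ be the part of the closed unit polydisc that reduces to
$\A^d_k\setminus Z_1$. For every $n$, functions on
$\A^d_{\Orb_C/p^n}\setminus Z_1$ extend uniquely across $Z_1$. Passing to the limit
and inverting $p$ gives $\Orb(W)=T$. Since $A$ is normal, it is a reflexive
$T$-module, so it is the kernel of a map between finite free $T$-modules. It follows
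that the ring of functions on the preimage of $W$ is $A$. This ring has no
non-trivial idempotents, so $X_0\setminus Z$ is connected.
\end{proof}

\end{document}
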